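\documentclass[12pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\title{Minimal log discrepancies of foliations in higher dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 32S65, Secondary 14B05, 14E30, 32M25.}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand\cA{\mathcal A}
\newcommand\cE{\mathcal E}
\newcommand\cO{\mathcal O}
\newcommand\bC{\mathbb C}
\newcommand\bQ{\mathbb Q}
\newcommand\bR{\mathbb R}
\newcommand\bZ{\mathbb Z}
\newcommand\sF{\mathscr F}
\newcommand\sG{\mathscr G}
\newcommand\D{\Delta}
\newcommand\wh{\widehat}
\DeclareMathOperator{\mld}{mld}
\DeclareMathOperator{\MLD}{MLD}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}
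\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Frac}{Frac}

\begin{document}

\begin{abstract}
We prove the ascending chain condition for the minimal log discrepancies of rank one foliations in all dimensions, of algebraically integrable rank two foliations in all dimensions, and of rank two foliations on threefolds. In rank one we determine the set of values. For algebraically integrable foliations of rank $r$, we show that the ascending chain condition is equivalent to Shokurov's conjecture in dimension $r$.
\end{abstract}

\maketitle

\section*{Introduction}

The minimal log discrepancy is one of the basic invariants of a singularity in birational geometry. Shokurov conjectured that, in a fixed dimension and for coefficients satisfying the descending chain condition (DCC), its values satisfy the ascending chain condition (ACC). For surfaces this is a theorem of Alexeev and Shokurov. (For a reference, see \cite{Ale93}.)

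The same question can be asked for foliations. Chen \cite{Che23} classified log canonical foliation singularities on surfaces and deduced the ACC for their minimal log discrepancies. Liu, Meng and Xie \cite{LMX24} then found the exact set of values. Both proofs use dual graphs and are confined to dimension two. In higher dimensions, the ACC for log canonical thresholds was proved for foliated threefolds in \cite{Che22} and for algebraically integrable foliations in \cite{DLM23}.

In this paper, we prove the ACC for minimal log discrepancies for all foliations of rank one or two on threefolds, and for two classes of foliations with no bound on the dimension. (See also Section~\ref{s:acc}.)

\begin{thm}\label{acc}
Let $B\subset[0,1]$ be a DCC set. The numbers $\mld_x(\sF,\D)$ satisfy the ACC, where $x\in X$ and $(X,\sF,\D)$ runs over the foliated triples with coefficients in $B$ such that
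\begin{enumerate}
\item $\sF$ has rank one, or
\item $\sF$ has rank two and is algebraically integrable, or
\item $\sF$ has rank two and $\dim X=3$.
\end{enumerate}
Moreover, for every $r$, the ACC for algebraically integrable foliations of rank $r$, in all dimensions and for all DCC sets, is equivalent to Shokurov's conjecture in dimension $r$.
\end{thm}

In rank one the result is explicit: higher dimensions produce no new values. (See also Theorem~\ref{rank1}.)

\begin{thm}\label{values}
For any $B\subset[0,1]$, the positive minimal log discrepancies of rank one foliated triples with coefficients in $B$ are exactly the positive numbers
\[\frac{1-b_1-\cdots-b_N}{n},\qquad n\ge1,\quad N\ge 0,\quad b_i\in B.\]
\end{thm}

The principle behind both theorems is that the rank of the foliation plays the role of the dimension. Below, $A(E)$ is the foliated log discrepancy, and $D(B)$ is the set of coefficients produced by adjunction. (See also Theorems~\ref{rank1}, \ref{integrable} and \ref{threefold}.)

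\begin{thm}\label{comparison}
Let $(X,\sF,\D)$ be a foliated triple of rank $r$ with coefficients in $B\subset[0,1]$, and suppose $\mld_x(\sF,\D)>0$. Assume that $r=1$, or that $\sF$ is algebraically integrable, or that $\dim X=3$. Then for every divisor $E$ with center $x$ there is a germ of a usual pair $(V\ni p,\D_V)$, of dimension at most $r$ and with coefficients in $D(B)$, such that
\[\mld_x(\sF,\D)\le\mld_p(V,\D_V)\le A(E).\]
\end{thm}

We do not treat foliations of rank at least two in dimension at least four which are not algebraically integrable.

The proof in rank one uses neither a resolution of the foliation nor a minimal model program. We continue the leaf through the generic arc of $E$ analytically over a field of Laurent series, and show that it remains a disc until the log discrepancy of its boundary reaches zero. If $K_\sF$ is $\bQ$-Cartier, such a disc can be obtained from the flow of a vector field on the index one cover. We only assume that $K_\sF+\D$ is $\bR$-Cartier. The flow is therefore replaced by a Wronskian estimate, in the spirit of the algebraicity theorems of Bost \cite{Bos01} and Bogomolov--McQuillan \cite{BM16}, and by a non-archimedean analogue of Maillet's theorem (compare \cite{Mal89}).

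For algebraically integrable foliations we use the family of leaves, as in \cite{AD13,ACSS21}. For threefolds we use the dlt modifications of Cascini--Spicer \cite{CS21} and Spicer--Svaldi \cite{SS22}. Comparing a foliation with the pair formed by its separatrices is an idea from \cite{Spi20,CS21}, where it gives an inequality of discrepancies. Corr\^ea \cite{Cor26} proved equality for simple singularities with algebraic separatrices on smooth threefolds. We prove equality at every F-dlt point, after a small modification.

\section{Preliminaries}
We work over $\bC$. Points of a variety need not be closed, but we exclude the generic point.

\subsection{Foliated log discrepancies}
A \emph{foliation} on a normal variety $X$ is a saturated subsheaf $\sF\subset T_X$ of rank $r\ge1$ which is closed under the Lie bracket. It is \emph{algebraically integrable} if it is the relative tangent sheaf of a dominant rational map. A \emph{foliated triple} $(X,\sF,\D)$ has, in addition, an $\bR$-divisor $\D\ge0$ such that $K_\sF+\D$ is $\bR$-Cartier.

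\begin{defn}
For a prime divisor $E$ over $X$, put $\varepsilon(E)=0$ if $E$ is invariant and $\varepsilon(E)=1$ otherwise. We set
\[A(E)=a(E,\sF,\D)+\varepsilon(E),\qquad \mld_x(\sF,\D)=\inf\{A(E)\mid E\text{ has center }x\}.\]
\end{defn}
This is the definition of \cite{LMX24}. When it is positive, it agrees with that of \cite{Che23}.

Our questions are local, so let $X=\Spec R$. Fix a non-zero section $\xi$ of $\det\sF$. After shrinking $X$, the divisor $K_\sF+\D$ is represented by
\[\Theta:=\D-\dv\xi=\sum\lambda_j\dv g_j,\qquad \lambda_j\in\bR,\quad g_j\in R.\]
For a valuation $v$ we write $v(\Theta)=\sum\lambda_jv(g_j)$ and
\[\ell(v)=\sup\{v(f_1\cdots f_r)-v(\xi(df_1,\ldots,df_r))\mid f_i\in\bC(X)^*\}.\]
At the generic point of $E$, the logarithmic vector fields tangent to $\sF$ form a subbundle of $T(-\log E)$ with determinant $-K_\sF-\varepsilon(E)E$. Hence
\begin{equation}\label{formula}
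A(E)=\ell(\ord_E)-\ord_E\Theta .
\end{equation}
If $r=1$, then $E$ is invariant exactly when $\ell(\ord_E)$ is attained by a function of order zero. For $f_i\in R$ the divisor $\dv\xi(df_1,\ldots,df_r)+\Theta$ is effective. Thus, if $v\ge0$ on $R$, then
\begin{equation}\label{regular}
v(\xi(df_1,\ldots,df_r))\ge-v(\Theta).
\end{equation}

\begin{lem}\label{negative}
If $\mld_x(\sF,\D)\ge0$, then $A(P)\ge0$ for every divisor $P$ whose center specializes to $x$.
\end{lem}
\begin{proof}
We may assume that the center is not $x$. Realize $P$ as a smooth divisor on a resolution of $X$. Choose a point of $P$ over $x$ and regular parameters there, the first of which defines $P$. Let $v_N$ be the monomial valuation with weights $(N,1,\ldots,1)$. For a fixed rational function $h$ we have $v_N(h)=N\ord_Ph+O(1)$. Writing $\xi$ in a basis of logarithmic vector fields, we get $0\le A(v_N)\le NA(P)+O(1)$.
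\end{proof}

A derivation $\delta$ is \emph{bounded} for $v$ if $v(\delta f)-v(f)$ is bounded below.

\begin{lem}\label{divisorial}
Let $v$ be a non-trivial discrete valuation of $\bC(X)/\bC$. If every derivation of $\bC(X)/\bC$ is bounded for $v$, then $v$ is divisorial.
\end{lem}
\begin{proof}
Take a uniformizer $x_1$ and lifts $x_2,\ldots,x_d$ of a transcendence basis of the residue field. A bounded derivation which kills all $x_i$ extends continuously to the completion, and it is zero there. Hence $d=\dim X$.
\end{proof}

\subsection{Usual pairs}
Let $\MLD(r,B)$ be the set of non-negative minimal log discrepancies, at closed points, of pairs of dimension at most $r$ with coefficients in $B$. Put
\[D(B)=\{1\}\cup\Big\{\tfrac{m-1+b_1+\cdots+b_N}{m}\le1\ \Big|\ m\ge1,\ N\ge0,\ b_i\in B\Big\}.\]
This is a DCC set whenever $B$ is. We use precise inversion of adjunction in the following form.

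\begin{thm}\label{pia}
If $(V,S+\D)$ is dlt, $S$ is a prime divisor and $p\in S$ is a closed point, then $\mld_p(V,S+\D)=\mld_p(S,\operatorname{Diff}_S\D)$.
\end{thm}
\begin{proof}
For $\dim V\le4$, see \cite[Chapter 17]{Kol92} and \cite{NS26}. In general it follows from the recent preprints \cite{Lan26} and \cite{PIA26}.
\end{proof}
Only the case $\dim V\le3$ is needed for (1)--(3) of Theorem~\ref{acc}.

\begin{lem}\label{drop}
Let $(V,\D)$ be a pair with coefficients in $B\cup\{1\}$, and let $p\in V$ have codimension at most $r+1$, with $\mld_p(V,\D)>0$. If the codimension is $r+1$, assume that $p$ lies on an effective Cartier divisor supported in $\lfloor\D\rfloor$. Then $\mld_p(V,\D)\in\MLD(r,D(B))$.
\end{lem}
\begin{proof}
By cutting with general hyperplanes we may assume that $p$ is closed. The pair is lc near $p$, so it has a dlt modification $(V',\D')$. There is a point $p'$ over $p$ with the same minimal log discrepancy. If $p'$ has codimension at most $r$, we cut again. Otherwise $p'$ lies on the pullback of the given Cartier divisor, hence on $\lfloor\D'\rfloor$, and Theorem~\ref{pia} applies.
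\end{proof}

\subsection{Wronskians}
Let $r=1$ and write $\theta$ for the vector field $\xi$. For $f_0,\ldots,f_N\in R$ put
\[W=\det(\theta^if_j)_{0\le i,j\le N},\qquad m=N(N+1)/2.\]
Multiplying $\theta$ by a function $h$ multiplies $W$ by $h^m$. Hence $\dv W\ge m\dv\theta$. If $\D$ is rational and $\nu\Theta=\dv g$ for an integer $\nu>0$, it follows that
\begin{equation}\label{wronskian}
W_1\cdots W_\nu\,g^m\in R
\end{equation}
for any $\nu$ Wronskians of size $N+1$.

Any $\D$ is a convex combination of effective $\bQ$-divisors $\D'$ with $K_\sF+\D'$ $\bQ$-Cartier. So an inequality which is affine in $\D$ only has to be proved for rational $\D$.

\begin{lem}\label{dicritical}
If $r=1$ and $P$ is a non-invariant exceptional divisor, then $A(P)\le0$.
\end{lem}
\begin{proof}
We may assume that $\nu\Theta=\dv g$. Realize $P$ as a smooth divisor on a projective resolution, and localize $R$ at the center of $P$. The fiber $P_0$ of $P$ over that point is a projective variety of positive dimension. Fix a polarization on it.

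Let $V_j\subset H^0(P_0,\cO(-jP))$ be the space of initial forms of the elements of $R$ of order $j$. It is non-zero for all $j\ge j_0$. Let $d_j$ be the degree of its moving part. The numbers $d_j$ are superadditive, are $O(j)$, and are not all zero. So $c=\sup d_j/j=\lim d_j/j$ is finite and positive.

As $P$ is not invariant, we have $\theta=h\theta_0$, where $\ord_Ph=-\ell(\ord_P)$ and $\theta_0$ multiplies initial forms of order $j$ by $j$. Take $f_i\in R$ of order $j_0+i$ for $0\le i\le N$. By the Vandermonde formula, $W$ and $h^m\prod f_i$ have proportional initial forms. By \eqref{wronskian}, the initial form of $(h^\nu g)^m\prod f_i^\nu$ lies in $V_e$, where
\[e=\nu\Big(\sum_i(j_0+i)-mA(P)\Big).\]
Letting the $f_i$ vary gives $\nu\sum_i d_{j_0+i}\le d_e\le ce$. Divide by $\nu m$ and let $N\to\infty$. We get $c\le c(1-A(P))$.
\end{proof}

\section{Foliations of rank one}
In this section $\sF$ has rank one. We fix an invariant divisor $E$ with center $x$ and $a:=A(E)>0$, and we put $v=\ord_E$.

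\subsection{The leaf through the generic arc}
Let $k$ be an algebraic closure of $\bC(E)$. Choose a uniformizer $s=x_1$ and lifts $x_2,\ldots,x_{\dim X}$ of a transcendence basis of $\bC(E)$. They give an embedding of valued fields $\bC(X)\subset K:=k((s))$. The derivations $\delta_i=\partial/\partial x_i$ extend to bounded derivations of $K$.

Write $\theta=h\theta_0$, where $\theta_0$ generates $\sF$ at the generic point of $E$. Then $v(\theta_0f)\ge v(f)$ and $v(h)=-\ell(v)$. Consider the Taylor homomorphism
\[\varphi:\bC(X)\to K[[z]],\qquad f\mapsto\sum_{j\ge0}\frac{\theta_0^j(f)}{j!}z^j .\]
From now on we regard $\bC(X)$ as a subring of $K[[z]]$ by means of $\varphi$. Let $\cA$ be the $K$-algebra and $\Lambda$ the $k[[s]]$-algebra generated by $R$ in $K[[z]]$. The derivation $\theta$ acts on both as $h\,d/dz$.

For a series $f=\sum a_jz^j$ and $t\in\bR$, put
\[v_t(f)=\inf_j\,(v(a_j)-jt).\]
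The power series with $v(a_j)-jt\to\infty$ form the algebra $K\langle z\rangle_t$ of the closed disc $v(z)\ge-t$. We call $t$ the \emph{radius} of the disc. We write $\deg_tf$ for the largest $j$ at which the infimum is attained. This is the number of zeros of $f$ in the disc.

For a valuation $w$ of $\cA$ which extends $v$ on $K$, we define
\[\ell(w)=\sup_{0\neq f\in\cA}\,(w(f)-w(\theta f)),\qquad A(w)=\ell(w)-w(\Theta).\]
Let $t<0$. Every non-zero $f\in\bC(X)$ lies in $K\langle z\rangle_t$, with $v_t(f)=v(f)$ and $\deg_tf=0$. So $\theta$ lowers every positive degree by exactly one. Hence $\cA$ contains an element of degree one and is dense in $K\langle z\rangle_t$, and
\begin{equation}\label{start}
A(v_t)=a-t\qquad\text{for }t<0.
\end{equation}

\begin{defn}
A real valuation $w$ of $\cA$ extending $v$ is \emph{admissible} if
\begin{enumerate}[(i)]
\item $w\ge0$ on $\Lambda$, and $w\le v_t$ on $\cA$ for some $t<0$;
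\item for some finite Galois extension $K'/K$, it extends to a Galois invariant valuation of $\cA\otimes_KK'$ whose value group is that of $K'$ and whose residue field is the function field of a curve over $k$;
\item $0<A(w)<\infty$.
\end{enumerate}
\end{defn}
For example, $v_t$ is admissible for rational $t<0$.

\subsection{Admissible valuations are discs}
We use the formal expression
\[\eta=\frac{df}{\theta f}\prod_j g_j^{-\lambda_j},\]
which does not depend on the non-constant $f\in\cA$. Only its divisor will be needed.

\begin{prop}\label{disc}
Let $w$ be admissible. There are $t\in\bQ$ and $y=z+O(z^2)\in K[[z]]$ such that the normalization of the $w$-completion of $\cA$ is $K\langle y\rangle_t$, and $w=v_t$ in the coordinate $y$. Moreover:
\begin{enumerate}[(a)]
\item Over $\overline K$, the divisor of $\eta$ on this disc is $-\sum b_i[p_i]$, where the $b_i$ are coefficients of $\D$ and $\sum b_i<1$.
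\item $w(f)\ge A(w)\deg_tf$ for every non-zero $f\in\Lambda$.
\item The restriction of $w$ to $\bC(X)$ is divisorial with center $x$.
\end{enumerate}
\end{prop}
\begin{proof}
The proof has five steps. In the first four, we replace $K$ by $K'$ and rescale, so that $w$ has value group $\bZ$ and $s$ is a uniformizer.

Let $C$ be the smooth projective curve whose function field is the residue field of $w$. For $f\ne0$, let $\bar f\in k(C)$ be the residue of $s^{-w(f)}f$. The derivation $s^{\ell(w)}\theta$ induces a non-zero rational vector field $\bar\theta$ on $C$. For $q\in C$ put
\[o_q=-\ord_q\bar\theta-\sum_j\lambda_j\ord_q\bar g_j,\qquad\text{so that}\quad\sum_q o_q=2g(C)-2.\]
We call $q$ an \emph{end} if $\bar f$ has a pole at $q$ for some $f\in\cA$.

\begin{enumerate}[wide]
\item \emph{Claim.} If $q$ is an end, then $o_q<-1$, and $w(f)\ge-A(w)\ord_q\bar f$ for all non-zero $f\in\Lambda$.

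The pole orders at $q$ form a semigroup which generates $\bZ$ and has a positive element. Thus
\[e(j)=\min\{w(f)\mid f\in\Lambda,\ \ord_q\bar f=-j\}\]
is defined for all $j\ge j_0$. It is subadditive. Put $c=\lim e(j)/j\ge0$. By taking powers, we see that
\begin{equation}\label{slope}
w(f)\ge-c\ord_q\bar f\qquad\text{for }f\in\Lambda.
\end{equation}
It suffices to show that
\[A(w)\le c\qquad\text{and}\qquad c\,(1+o_q)\le-A(w).\]
These inequalities are affine in $\D$, and their proof does not use the sign of $A(w)$. So we may assume that $\nu\Theta=\dv g$.

Let $W$ be the Wronskian of elements realizing $e(j)$ for $j_0\le j\le j_0+N$. By \eqref{wronskian} and multilinearity, $F=W^\nu g^m$ lies in $\Lambda$. The residues of the chosen elements have distinct orders at $q$. Hence their Wronskian is non-zero, and
\[w(F)=\nu\Big(\sum_j e(j)-mA(w)\Big),\qquad-\ord_q\bar F=\nu\Big(\sum_j j+m(1+o_q)\Big).\]
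Divide by $\nu m$ and let $N\to\infty$. The inequality $w(F)\ge0$ gives $c\ge A(w)$, and \eqref{slope} gives $c-A(w)\ge c\,(2+o_q)$.

\item By step (1), there are finitely many ends, and there is at least one. Let $C^\circ$ be their complement. Choose $u\in\cA$ with $w(u)=0$ such that $\bar u$ has a pole at every end.

The residue ring of $\cA$ lies between $k[\bar u]$ and $k[C^\circ]$. So it is free over $k[\bar u]$ of rank $[k(C):k(\bar u)]$. Since $w$ is discrete, the completion $\wh\cA$ is free of the same rank over $K\langle u\rangle:=K\langle u\rangle_0$.

Let $\cO(V)$ be the normalization of $\wh\cA$. It is the algebra of a smooth affinoid curve $V$, and $w$ is the only extension to it of the Gauss valuation of $K\langle u\rangle$. Therefore its residue ring is a subring of $k[C^\circ]$ containing $k[\bar u]$, of some finite codimension $\gamma$. A basis of this subring over $k[\bar u]$ lifts to a basis of $\cO(V)$ over $K\langle u\rangle$. By condition (i), the inclusion $\cA\subset K[[z]]$ extends to $\cO(V)$.

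\item \emph{Claim.} At a closed point $p\in V$, the number $-\ord_p\eta$ is zero, or a coefficient of $\D$, or at least one.

Let $\delta_i$ act on $K((z))$ coefficientwise. The matrix $(\delta_i\varphi(x_j))$ is the identity at $z=0$. Hence the restrictions of the $\delta_i$ span the derivations $\bC(X)\to K((z))$. Let $\delta_i'$ act coefficientwise on $K\langle u\rangle$. It differs from $\delta_i$ by a multiple of $d/du$. Therefore
\begin{equation}\label{span}
\text{the $\delta_i'$ and $d/du$ span the derivations }\bC(X)\to\Frac\cO(V).
\end{equation}
These derivations are bounded for $\ord_p$. By Lemma~\ref{divisorial}, the restriction of $\ord_p$ to $\bC(X)$ is trivial or a multiple of some $\ord_P$. In the second case $P$ is not invariant. Indeed, $df/f$ has a pole at $p$ exactly when $\ord_pf\ne0$, so no function of order zero attains $\ell(\ord_P)$.

Let $\cO\subset\bC(X)$ be the valuation ring of this restriction. There is $f\in\cO$ such that $d/df=\theta/\theta f$ preserves $\cO$. One can take a uniformizer, or any $f$ with $\theta f\ne0$ if $\cO=\bC(X)$. Let $e=\ord_p(f-f(p))$. All derivatives with respect to $f$ of an element of $\cO$ are regular at $p$. So this element is a power series in $f-f(p)$, and the same is then true of the elements of $\cA$ and of $\wh\cA$. Since $\wh\cA$ and $\cO(V)$ have the same fraction field, $e=1$.

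Thus $\ord_p\eta=0$ in the first case, and $\ord_p\eta=A(P)-1$ in the second. The claim follows from Lemma~\ref{dicritical}.

\item Norms and discriminants over $K\langle u\rangle$ commute with reduction. Hence a non-zero $f\in\cO(V)$ has as many zeros on $V$ as $\bar f$ has on $C^\circ$, while $du$ has $2\gamma$ more zeros on $V$ than $d\bar u$ has on $C^\circ$. By steps (3) and (1),
\[0\ge\deg\dv_V\eta=2\gamma+\sum_{q\in C^\circ}o_q>2\gamma+2g(C)-2+\#\{\text{ends}\}.\]
So $\gamma=g(C)=0$, there is exactly one end, and $\deg\dv_V\eta>-1$. The residue ring of $\cO(V)$ is then a polynomial ring in one variable, and $V$ is a closed disc. Step (3) gives (a), and step (1) gives (b).

\item Normalize a coordinate of the disc over $K'$ to be $z+O(z^2)$. Its Galois conjugates are coordinates with the same linear term. Their average is therefore again a coordinate, and it is defined over the original field $K$.

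Finally, for $f\in\Lambda$, the inequality \eqref{regular} gives
\begin{equation}\label{small}
w(f-f(0))=w(y\,df/dy)=w(\theta f)+\ell(w)\ge A(w)>0.
\end{equation}
Hence $w$ and $v$ have the same center on $X$. Now (c) follows from Lemma~\ref{divisorial} and \eqref{span}, where we take $u$ to be a coordinate of the disc. \qedhere
\end{enumerate}
\end{proof}

Suppose that $w'\le w$ are admissible. The coordinate of $w'$ is a function on the disc of $w$. It has degree one there, because the closure of $\cA$ has finite codimension in the algebra of that disc. So the disc of $w$ is a concentric subdisc of the disc of $w'$. For a chain of admissible valuations, the notations $v_t$ and $\deg_t$ are therefore unambiguous. In a coordinate $y$ we have
\[A(t):=A(v_t)=-t-v_t(\theta y)-v_t(\Theta).\]
By Proposition~\ref{disc}(a), this function is piecewise linear, convex and decreasing. Its right derivative is
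\begin{equation}\label{derivative}
-1+\sum_{v(p_i)\ge-t}b_i.
\end{equation}

\subsection{Analytic continuation}
For $\tau\in\bR$, let $\cE_\tau$ be the set of series $f=\sum_{j\in\bZ}a_jy^j$ over $K$ such that $v_\tau(f)>-\infty$ and $v(a_j)-j\tau\to\infty$ as $j\to+\infty$. If $\tau$ is irrational, we require the same limit as $j\to-\infty$. Then $\cE_\tau$ is a complete valued field. The \emph{leading exponent} of $f\ne0$ is the largest $j$ at which $v_\tau(f)$ is attained.

\begin{lem}\label{maillet}
If $f\in\cE_\tau$ satisfies a non-zero polynomial differential equation over $K(y)$, then $v_{\tau+\epsilon}(f)>-\infty$ for some $\epsilon>0$.
\end{lem}
\begin{proof}
Put $\partial=y\,d/dy$. Choose an equation $F(f)=0$ over $K[y,y^{-1}]$ of minimal order, and then of minimal degree. Its linearization $L$ at $f$ is non-zero. After multiplying $F$ by a monomial, we have $L=Q(\partial)+L'$, where $Q$ is a non-zero polynomial over $k$, and each term $ay^j$ of each coefficient of $L'$ satisfies
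\[v_\tau(ay^j)>0,\qquad\text{or}\qquad v_\tau(ay^j)=0\text{ and }j<0.\]
Let $\pi$ be the projection which deletes the terms $y^j$ with $Q(j)=0$. On the image of $\pi$, the operator $Q(\partial)$ is invertible and preserves every $v_t$.

Let $f_0$ be the sum of the terms of $f$ with $j\le N$, and write
\[F(f_0+h)=F(f_0)+L_0h+G(h),\]
where $G$ consists of the terms of degree at least two in $h$ and its derivatives. As $N\to\infty$, both $v_\tau(F(f_0))$ and $v_\tau(f-f_0)$ tend to infinity, while the coefficients of $G$ stay bounded. Fix a large $N$. Then $L_0=Q(\partial)+L_0'$ has the same form as $L$. In particular, $\pi L_0$ preserves $v_\tau$ on those series in the image of $\pi$ whose terms tend to zero as $j\to+\infty$. For rational $\tau$ one sees this on the leading term. For irrational $\tau$ the coefficients of $L_0'$ have positive valuation.

Only finitely many positive powers of $y$ occur in $F(f_0)$ and in the coefficients of $L_0$ and $G$. For small $\epsilon>0$, their valuations $v_{\tau+\epsilon}$ are therefore at least $v_\tau-o(1)$, and the coefficients of $L_0'$ have $v_{\tau+\epsilon}>0$.

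Consider the Banach space of series in the image of $\pi$ for which $\min(v_\tau,v_{\tau+\epsilon})>-\infty$. The Neumann series for $(\pi L_0)^{-1}$ converges for $v_{\tau+\epsilon}$, and its partial sums do not decrease $v_\tau$. So it defines an operator of norm at most one on this space. By the contraction principle, the equation
\[h=-(\pi L_0)^{-1}\pi\big(F(f_0)+G(h)\big)\]
has a solution $h$ of large valuation.

Both $h$ and $f-f_0$ lie in the image of $\pi$ and solve $\pi F(f_0+\cdot)=0$. If their difference $d$ were non-zero, we would get
\[v_\tau(d)=v_\tau(\pi L_0d)\ge v_\tau\big(G(h)-G(f-f_0)\big)>v_\tau(d).\]
Hence $f=f_0+h$.
\end{proof}

\begin{prop}\label{continue}
Take a maximal chain of admissible valuations which contains $v_t$ for all rational $t<0$. The supremum $T$ of its radii is finite, and $A(t)\to0$ as $t\to T$.
\end{prop}
\begin{proof}
For $f\in R$ with $f'(0)\ne0$ we have $0\le v_t(f)\le v(f'(0))-t$. So $T$ is finite. Suppose that $a_0=\lim_{t\to T}A(t)$ is positive. We will enlarge the chain.

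\begin{enumerate}[wide]
\item Put $w=\lim_{t\to T}v_t$. By Proposition~\ref{disc}(b), $v_t(f)\ge a_0\deg_tf$ for $f\in\Lambda$. So $\deg_tf$ is eventually a constant $d(f)$, and
\begin{equation}\label{limit}
w(f)\in\bZ-d(f)T,\qquad w(f)\ge a_0d(f)\ge a_0\ord_zf.
\end{equation}
Fix a non-zero $u\in\Lambda$ with $u(0)=0$. Since $\ell(v_t)=v_t(u)-v_t(\theta u)$ for all $t$, we have $A(w)=a_0$. On $K[u]$, the valuation $w$ is a Gauss valuation. Let $H\subset L$ be the completions of $K(u)$ and $\Frac\cA$.

\item \emph{Claim.} $L$ is a finite extension of $H$.

Let $f_1,\ldots,f_J\in\Lambda$ be linearly independent over $H$. For every $I$ there is a combination
\[F=\sum_{0\le i<I}\ \sum_{j=1}^Ja_{ij}u^if_j,\qquad a_{ij}\in K,\quad \min v(a_{ij})=0,\]
with $\ord_zF\ge IJ-1$. All norms on a finite dimensional vector space over $H$ are equivalent. So $w(F)\le Iw(u)+c$, with $c$ independent of $I$. By \eqref{limit}, $a_0(IJ-1)\le Iw(u)+c$, and hence $J\le w(u)/a_0$. The $H$-span of $\cA$ is thus a finite field extension of $H$. It is complete, so it equals $L$.

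\item \emph{Claim.} There are an element $y$, algebraic over $K(u)$, and an embedding $\cA\subset\cE_\tau$ in the variable $y$, such that $w=v_\tau$ and all leading exponents of elements of $\cA$ are non-negative.

Suppose first that $T$ is rational. The valuations $v_t$, and hence $w$, extend to all finite extensions of $K$. So $w$ is admissible by steps (1) and (2). Proposition~\ref{disc} embeds $\cA$ in the algebra of a disc with a coordinate $y_0$, and hence in some $\cE_\tau$. Let $cy_0^d$ be the leading term of $u$. Then $u/c$ has a $d$-th root $y\in\cE_\tau$ with leading term $y_0$. We may use $y$ as the variable of $\cE_\tau$. This changes neither the valuation nor the leading exponents.

Suppose that $T$ is irrational. The field $H$ has residue field $k$ and value group $\bZ+\bZ\,d(u)T$. The value group of $L$ is $\bZ+\bZ\,eT$, where $e$ is the greatest common divisor of the numbers $d(f)$. As $k$ is algebraically closed of characteristic zero, $L/H$ is totally and tamely ramified of degree $d(u)/e$. By Hensel's lemma, $L=H(y)$ with $y^{d(u)/e}\in K^*u$ and $w(y)=-eT$. Thus $L=\cE_{eT}$, and the leading exponent of $f\in\cA$ is $d(f)/e\ge0$.

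\item The field $(\Frac\cA)(y)$ has finite transcendence degree over $K$ and is stable under $d/dy=\theta/\theta y$. So Lemma~\ref{maillet} applies to a finite set of generators of $R$. For small $\epsilon>0$ with $\tau+\epsilon\in\bQ$, all elements of $\cA$ converge on the circle of radius $\tau+\epsilon$. Let $w'$ be the valuation $v_{\tau+\epsilon}$ in the variable $y$.

By step (3), we have $w'\le w$ on $\cA$ and $w'(u)<w(u)$. For a fixed $f$, the value $w'(f)$ tends to $w(f)$ as $\epsilon\to0$. Hence $A(w')=w'(u)-w'(\theta u)-w'(\Theta)$ is positive for small $\epsilon$. By \eqref{small}, $w(f-f(0))\ge a_0$ for the generators $f$ of $R$. So also $w'\ge0$ on $\Lambda$ for small $\epsilon$.

After a finite extension of $K$, the value group of $w'$ is that of the ground field, and its residue field is a subfield of $k(\bar y)$ different from $k$. Thus $w'$ is admissible, which contradicts the maximality of the chain. \qedhere
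\end{enumerate}
\end{proof}

\subsection{The set of values}

\begin{thm}\label{rank1}
Let $(X,\sF,\D)$ be a foliated triple of rank one with $\mld_x(\sF,\D)>0$. Then $\mld_x(\sF,\D)=(1-b)/n$, where $n\ge1$ is an integer and $b$ is a sum of coefficients of $\D$, possibly with repetitions.
\end{thm}
\begin{proof}
This is clear if $x$ has codimension one. Otherwise every divisor $E$ with center $x$ is invariant, by Lemma~\ref{dicritical}. Fix one, put $a=A(E)$, and apply Proposition~\ref{continue}.

The divisor $\D$ has finitely many coefficients, so there are finitely many sums $b<1$. By \eqref{derivative}, there is such a sum with $A(t)=(1-b)(T-t)$ for $t$ near $T$. By \eqref{start} and convexity,
\[T>0\qquad\text{and}\qquad a=A(0)\ge(1-b)T.\]
Let $t=p'/n'<T$ be close to $T$. The restriction of $n'v_t$ to $\bC(X)$ is integer valued. By Proposition~\ref{disc}(c), it is a positive integer multiple of the order along a divisor with center $x$. Therefore \eqref{formula} gives
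\[0<\mld_x(\sF,\D)\le n'A(t)=(1-b)(n'T-p').\]
If $T$ were irrational, the right hand side could be made arbitrarily small. So $T=p/n$ with coprime positive integers $p$ and $n$. Choosing $n'$ large with $pn'-p'n=1$, we obtain
\[\mld_x(\sF,\D)\le\frac{1-b}{n}\le(1-b)T\le A(E).\]
Only finitely many of the numbers $(1-b)/n$ are at least $\mld_x(\sF,\D)$. The theorem follows by taking the infimum over $E$.
\end{proof}

\section{Algebraically integrable foliations}

\begin{thm}\label{integrable}
Theorem~\ref{comparison} holds if $\sF$ is algebraically integrable.
\end{thm}
\begin{proof}
Let $\sF$ be induced by $X\dashrightarrow Z$. The restriction of $\ord_E$ to $\bC(Z)$ is trivial or divisorial. Choose a smooth model $Z$ on which, in the second case, its center is a smooth prime divisor $\Sigma$. In the first case put $\Sigma=0$.

Let $Y$ be the normalization of the closure of the graph in $X\times Z$, and let $p\in Y$ be the center of $E$. Then $p$ has codimension at most $r+1$. If equality holds, then $p$ lies on the pullback of $\Sigma$. We work near $p$, so each divisor $P$ considered below dominates $Z$ or $\Sigma$.

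Let $\omega$ be the wedge product of the relative $r$-form dual to $\xi$ with a generator of $\cO_Z(K_Z+\Sigma)$. Define $\D_Y$ by
\[\dv\omega+\D_Y=\sum\lambda_j\dv_Yg_j.\]
At the generic point of a divisor $P$ over $Y$, the pullback of $\Omega_Z(\log\Sigma)$ is a subbundle of $\Omega(\log P)$. Hence $\ord_P\omega+1=\ell(\ord_P)$. By \eqref{formula}, the usual log discrepancy of $P$ for $(Y,\D_Y)$ is $A(P)$. In particular,
\[\mld_x(\sF,\D)\le\mld_p(Y,\D_Y)\le A(E).\]
By Lemma~\ref{drop}, it remains to check the coefficient $1-A(P)$ of each prime divisor $P\subset Y$ through $p$. We have $A(P)\ge0$ by Lemma~\ref{negative}. There are three cases.

\begin{enumerate}[wide]
\item Suppose that $P$ lies over $\Sigma$. Since $Y$ is finite over $X\times Z$, there are $f_1,\ldots,f_r\in R$ whose restrictions to $P$ are algebraically independent over $\bC(\Sigma)$. They attain $\ell(\ord_P)$, so \eqref{regular} gives $A(P)\le0$. The coefficient is one.

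\item Suppose that $P$ dominates $Z$ and is exceptional over $X$. Choose $f_2,\ldots,f_r\in R$ whose restrictions to $P$ are algebraically independent over $\bC(Z)$. The vector field $\theta=\xi(\,\cdot\,,df_2,\ldots,df_r)$ defines a rank one foliated triple with the effective boundary $\D+\dv\theta-\dv\xi$ and the same $\Theta$.

For this triple, $\ell(\ord_P)$ is the same as for $\sF$. It is attained by a uniformizer and by no function of order zero. So $P$ is non-invariant, and $A(P)\le0$ by Lemma~\ref{dicritical}. The coefficient is again one.

\item Otherwise $P$ is a non-invariant divisor on $X$, and it has the same coefficient in $\D_Y$ as in $\D$. \qedhere
\end{enumerate}
\end{proof}

\section{Foliations of rank two on threefolds}

We first recall what we need from \cite{CC92,Can04,CS21,SS22}. At a \emph{simple} point, a corank one foliation on a smooth threefold is given in formal coordinates by one of the forms
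\begin{equation}\label{simple}
\sum_{i=1}^k\alpha_i\frac{dx_i}{x_i}\qquad\text{or}\qquad\sum_{i=1}^kp_i\frac{dx_i}{x_i}+\psi(x_1^{p_1}\cdots x_k^{p_k})\sum_{i=1}^k\alpha_i\frac{dx_i}{x_i},
\end{equation}
subject to a non-resonance condition. In the first form all $\alpha_i$ are non-zero, and $k=1$ is the smooth case. In the second, the $p_i$ are non-negative integers which are not all zero, $\psi\ne0$, $\psi(0)=0$, and $\alpha_i\ne0$ whenever $p_i=0$. The formal separatrices are the surfaces $x_i=0$ for $i\le k$. We call those with $p_i=0$ \emph{weak}.

\begin{thm}\label{known}
Let $(X,\sF,\D)$ be a foliated triple of dimension three and rank two.
\begin{enumerate}
\item There is a projective birational morphism $(Y,\sG)\to(X,\sF)$ which extracts only divisors with $A\le0$, such that $Y$ is $\bQ$-factorial and klt, and $(\sG,\Gamma)$ is F-dlt. Here $\Gamma$ is the crepant boundary, with the coefficient of each $P$ truncated at $\varepsilon(P)$.
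\item Every divisor over a closed point of $Y$ is invariant. At the generic point of an lc center of $(\sG,\Gamma)$, the variety $Y$ is smooth and $\sG$ is simple.
\item Every projective birational model of $Y$ is dominated by a foliated log resolution $\mu:W\to Y$. On it the foliation is simple, and the exceptional divisors, the strict transform of $\Gamma$ and the formal separatrices have normal crossings.
\item If $y\in Y$ is closed and $\mu^{-1}(y)$ is a divisor, then the formal separatrices at its points glue to a divisor on the formal completion of $W$ along it.
\end{enumerate}
\end{thm}
\begin{proof}
For (1), see \cite[Theorem 8.1]{CS21} and \cite[Section 2]{SS22}. We apply it to a projective compactification, adding an effective divisor at infinity to $\D$ so that $K_\sF+\D$ stays $\bR$-Cartier. For (2), see \cite[Theorem 11.3 and Section 3]{CS21}. For (3), see \cite{Can04} and \cite[Section 3]{CS21}. For (4), see \cite{CC92} and \cite[Section 5]{CS21}.
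\end{proof}

\begin{thm}\label{threefold}
Theorem~\ref{comparison} holds if $\dim X=3$ and $r=2$.
\end{thm}
\begin{proof}
Take $(Y,\sG,\Gamma)$ as in Theorem~\ref{known}. By Lemma~\ref{negative}, after shrinking $X$ around $x$, it is crepant over $X$ and $\Gamma$ has coefficients in $B\cup\{1\}$. The theorem is clear if $E$ is a divisor on $Y$. Otherwise, choose a closed point $y$ in the closure of its center. A hat denotes base change to $\Spec\wh\cO_{Y,y}$.

\begin{enumerate}[wide]
\item Let $\mu:W\to Y$ be a foliated log resolution such that $\Phi=\mu^{-1}(y)$ is a divisor. By Theorem~\ref{known}(4) and Grothendieck's existence theorem, the formal separatrices form a reduced divisor $T$ on $\wh W$. It contains $\Phi$. Its pushforward $S$ on $\wh Y$ is the sum of all formal invariant prime divisors, so $S$ does not depend on $W$.

Two-dimensional klt singularities are $\bQ$-factorial. So a multiple of $S$ is Cartier away from $y$. By \cite[Th\'eor\`eme 3]{Elk73}, its class comes from an \'etale neighborhood of $y$. Replace $Y$ by this neighborhood, and let $Y'\to Y$ be a small $\bQ$-factorialization. The strict transform $S'$ of $S$ on $\wh{Y'}$ is then $\bQ$-Cartier.

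Let $p\in Y'$ be the center of $E$. We now choose $W$ with a morphism $\rho:W\to Y'$, such that $E$ is on $W$ and the preimage of the closure of $p$ is a divisor. After blowing up singular curves of the foliation, we may also assume that the non-exceptional part $T_0$ of $T$ is regular.

Let $N$ be the normal bundle of the foliation $\sG_W$ on $W$. By \eqref{simple}, $N^*(T)$ is a subbundle of $\Omega(\log T)$. Let $M$ be its dual, so that
\begin{equation}\label{M}
K_{\sG_W}=K_{\wh W}+T+M.
\end{equation}

\item \emph{Claim.} For each component $P$ of $\Phi$, the restriction $M|_P$ is nef and $M^2\cdot P=0$.

The residue along $P$ is a non-zero section of $M|_P$. By \eqref{simple}, it vanishes only on curves $C$ along which $P$ is weak and the other separatrix is not. At every point of such a curve, the other separatrix has $p_i>0$. So the residue along it trivializes $M|_C$. Thus $M|_P$ is represented by an effective divisor, and it has degree zero on each component of that divisor. This proves the claim.

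\item \emph{Claim.} $M$ is numerically trivial over the generic point of every curve in $\wh{Y'}$.

We only need to consider the branches of a curve $C\subset Y'$ dominated by exceptional divisors of $\rho$. Let $c\in C$ be general. The curve $\rho^{-1}(c)$ is tangent to the foliation, since otherwise blowing up one of its components would contradict Theorem~\ref{known}(2).

Suppose that a component $F$ of $\rho^{-1}(c)$ lies in a non-invariant exceptional divisor. That divisor contains no singular curve of the foliation, so $F$ lies in a leaf. Then $N\cdot F=0$ by the Bott connection. An invariant divisor which meets the generic such $F$ would have to contain it, which is impossible. Hence $M$ has degree zero on it. By connectedness, all divisors over $C$ are then non-invariant, and we are done.

Now suppose that all divisors over $C$ are invariant. Let $H$ be a general hyperplane section of $Y'$, with $c\in H\cap C$. Along $\rho^{-1}(c)$, the surface $\rho^{-1}(H)$ is transverse to the foliation and to its singular curves. So it is a resolution of the foliated surface germ $(H,c)$. The discrepancy of a curve cut out by a divisor $P$ is $a(P,\sG)\ge A(P)$.

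If $C$ is not an lc center, this germ is terminal. By \cite[Theorem 0.1]{Che23}, its resolutions have no saddle-nodes. If $C$ is an lc center, then $H$ is smooth at $c$ and its foliation is smooth or reduced there, by Theorem~\ref{known}(2). In neither case is an exceptional curve the weak separatrix of a saddle-node. So the residues along the divisors over $C$ have no zeros on the generic fiber, and the claim follows.

\item \emph{Claim.} $M=\rho^*\rho_*M$.

The divisor $\rho_*M$ is $\bQ$-Cartier by step (1) and \eqref{M}. Write $M=\rho^*\rho_*M-G$. By step (3), $G$ is supported over finitely many closed points. By step (2), $-G$ is $\rho$-nef and $G^2\cdot P=0$ for each component $P$ of $G$.

Suppose that the part $G'$ of $G$ over some point $y'$ is non-zero. By the negativity lemma, $G'$ is effective and its support is the whole fiber. On a higher model, write $\mathfrak m_{y'}\cO=\cO(-Z)$. Then $G'\ge\epsilon Z$ for some $\epsilon>0$. As $-G'$ and $-Z$ are nef on the fiber, we get
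\[0=G'^3\ge\epsilon^3Z^3=\epsilon^3\operatorname{mult}_{y'}Y'>0,\]
which is a contradiction.

\item \emph{Claim.} $S'$ contains every closed point $y'$ over $y$.

Otherwise $T$ is exceptional near $\rho^{-1}(y')$. By step (4), $N^*(T)$ is then the pullback of the conormal sheaf of the foliation on $Y'$, as a $\bQ$-divisor. On the index one cover of that sheaf, a generator is a reflexive one-form on a klt variety. On a resolution, it has a non-zero residue along an exceptional divisor. This is impossible, because reflexive forms on klt varieties extend regularly to resolutions \cite[Theorem 1.4]{GKKP11}.

\item Write $K_{\sG_W}+\Gamma_W=\mu^*(K_\sG+\Gamma)$. By \eqref{M} and step (4), the divisor $K_{\wh W}+T+\Gamma_W$ is numerically trivial over $\wh{Y'}$. The coefficient in $T+\Gamma_W$ of an exceptional divisor $P$ is $1-A(P)$.

By Artin approximation \cite{Art69}, over a smaller \'etale neighborhood of $y$ there is an algebraic divisor $T_1$ on $W$ which agrees with $T_0$ modulo $\mathfrak m_y^2$. Replacing $T_0$ by $T_1$ preserves the normal crossings along $\Phi$ and all intersection numbers with curves in $\Phi$. Put $S_1=\rho_*T_1$. Since $Y'$ is klt, numerical triviality shows that $S_1$ is $\bQ$-Cartier and that the resulting pair on $W$ is crepant over $(Y',S_1+\Gamma)$.

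Therefore $\mld_p(Y',S_1+\Gamma)$ is the minimum of $A(P)$ over the divisors $P$ on $W$ with center $p$. It lies between $\mld_x(\sF,\D)$ and $A(E)$. If $p$ is closed, then $p\in S_1$ by step (5). We conclude by Lemma~\ref{drop}. \qedhere
\end{enumerate}
\end{proof}

\section{Ascending chain condition}\label{s:acc}

\begin{proof}[Proof of Theorem~\ref{values}]
Every positive value has the stated form by Theorem~\ref{rank1}. Every such number occurs on a surface, by \cite[Theorem 1.4]{LMX24}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{comparison}]
The number $(1-b)/n$ is the minimal log discrepancy of a point with coefficient $(n-1+b)/n\in D(B)$ on a smooth curve. So the case $r=1$ follows from Theorem~\ref{rank1}. The other cases are Theorems~\ref{integrable} and \ref{threefold}, since the foliation $T_X$ is algebraically integrable.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{acc}]
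A negative minimal log discrepancy equals $-\infty$ if $x$ has codimension at least two, by the argument of Lemma~\ref{negative}. If $x$ has codimension one, it lies in $-B$, which is an ACC set. So only the positive values matter.

By Theorem~\ref{comparison}, the positive values in rank $r$ lie in the closure of $\MLD(r,D(B))$. The closure of an ACC subset of $\bR$ satisfies the ACC, and $D(B)$ is a DCC set. For $r\le2$ we conclude by the theorem of Alexeev and Shokurov.

In the same way, Shokurov's conjecture in dimension $r$, which implies the conjecture in lower dimensions, gives the ACC for algebraically integrable foliations of rank $r$. The converse is the case $\sF=T_X$.
\end{proof}

\end{document}
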